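\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title[Harmonic maps and positive spectrum]{Harmonic maps of finite energy without conformal compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{n+1}$, $n\ge2$, be a complete manifold with $\Ric\ge-n$ whose spectrum is bounded below by $n-1$. We prove that a harmonic map of finite energy from $M$ to a nonpositively curved manifold is constant, unless $M$ is a warped product over a manifold of finite volume and the map runs along a geodesic. The bound $n-1$ is sharp, and nothing is assumed about $M$ or the map at infinity. The proof couples the Bochner formula of the map with that of a positive eigenfunction.
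\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Witten and Yau \cite{WY}, motivated by the AdS/CFT correspondence, says that $H_n(M,\mathbb Z)=0$ if $M^{n+1}$ is a conformally compact Einstein manifold whose conformal infinity has positive scalar curvature. Leung and Wan \cite{LeW} found a nonlinear version: $[(M,\partial M),(N,*)]$ is trivial for every compact nonpositively curved $N$. Their argument uses the Ricci curvature, the bottom $\lambda_g$ of the $L^2$-spectrum of the Laplacian, and the asymptotic form of the metric. One may ask whether the last ingredient is needed. We show that it is not, when the condition at the boundary is replaced by finiteness of the energy.

\begin{mainthm}\label{thm-top}
Let $(M^{n+1},g)$, $n\ge2$, be complete with $\Ric\ge-ng$ and $\lambda_g\ge n-1$. Then every smooth map of finite energy from $M$ to a compact nonpositively curved manifold is homotopic to a constant.
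\end{mainthm}

The bound $n-1$ is due to X. Wang \cite{W}, who proved a vanishing and splitting theorem for $L^2$ harmonic $1$-forms on conformally compact manifolds. The main theorem of \cite{LeW} is its extension to harmonic maps. On a general complete manifold, Li and Wang \cite{LW1} showed that the same bound controls the ends of infinite volume. As recorded in \cite{LeW}, P. Li observed that their method applies to harmonic maps which are assumed to be asymptotically constant. For arbitrary $L^2$ harmonic $1$-forms, however, the vanishing theorem of \cite{LW1} requires
$$\lambda_g>\frac{n^2}{n+1}=n-1+\frac1{n+1}.$$
The same constant appears in the extensions by Lam \cite{Lam} and by Vieira \cite{V}, who also treats the case of equality; see \cite{QW,FY} for related theorems on maps. To our knowledge it has not been lowered on general complete manifolds. Since $\lambda_g\le n^2/4$ by Cheng's theorem \cite{Ch}, the displayed condition is never satisfied in dimensions $3$ and $4$. For manifolds of constant curvature, vanishing and rigidity theorems without conformal compactness were obtained by Carron and Pedon \cite{CP} and by Carron \cite{Ca}.

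Our main result closes the gap in all dimensions. Manifolds are connected, and complete manifolds have no boundary. We call $M^{n+1}$ \emph{exceptional} if
$$M=\R\times\Sigma,\qquad g=dt^2+\cosh^2(t)\,g_\Sigma,$$
where $\Sigma$ is complete, has finite volume, and satisfies $\Ric_\Sigma\ge-(n-1)g_\Sigma$. On such a manifold we put $u=\int_0^t\cosh^{-n}(s)\,ds$.

\begin{mainthm}\label{thm-main}
Let $(M^{n+1},g)$, $n\ge2$, be complete with
$$\Ric\ge-ng\quad\text{and}\quad\lambda_g\ge n-1.$$
Let $f$ be a smooth harmonic map of finite energy from $M$ to a manifold $N$ of nonpositive sectional curvature. Then either $f$ is constant, or $\lambda_g=n-1$, $M$ is exceptional and $f=\gamma\circ u$ for a geodesic $\gamma$ of $N$.

Likewise, if $M$ carries a nonzero $L^2$ harmonic $1$-form, then $\lambda_g=n-1$, $M$ is exceptional and the form is a constant multiple of $du$.
\end{mainthm}

Every exceptional manifold occurs, so $\Sigma$ need not be compact, in contrast with \cite{W,LeW,LW1}. Indeed such a manifold has $\Ric\ge-ng$, the function $\cosh^{1-n}t$ is a positive eigenfunction with eigenvalue $n-1$, and $u$ is harmonic with finite energy. Multiplying its metric by a constant slightly larger than $1$ shows that the bound $n-1$ cannot be lowered. For $n=2$ the exponent in the energy is sharp too: on $\mathbb H^3$ the harmonic extension of a first spherical harmonic has gradient in $L^p$ for all $p>2$.

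For $n\ge3$ the proof gives a quantitative statement. We do not claim that its multiplicative constants are optimal.

\begin{mainthm}\label{thm-gap}
Let $M$ and $N$ be as in theorem \ref{thm-main}, with $n\ge3$. Then every smooth map $f:M\to N$ of finite energy, with tension field $\tau(f)$, satisfies
$$\int_M|\tau(f)|^2\ge\frac{n+2}{n-1}\,(\lambda_g-n+1)\int_M|df|^2 .$$
Moreover, the spectrum of the Hodge Laplacian on $1$-forms is bounded below by
$$\frac{n^2+n-8}{(n-1)(n+3)}\,(\lambda_g-n+1)\ \ge\ \frac13(\lambda_g-n+1).$$
\end{mainthm}

The proofs in \cite{W,LeW,LW1} use $|df|^{(n-1)/n}$ as a test function. They therefore need a decay estimate, and this is where the assumptions at infinity enter. We construct instead a vector field which is quadratic in $df$ and has nonnegative divergence, so that finite energy suffices to integrate by parts. It is built from the gradient of the energy density, the stress-energy tensor (used in \cite{LeW}, and for forms by Donnelly and Xavier \cite{DX}), and the defect in the sharp gradient estimate for a positive eigenfunction (compare Li and Wang \cite{LW2}). The case $n=2$ is borderline and needs a logarithmic weight.

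Section \ref{sec-div} contains the construction of the vector fields. Theorems \ref{thm-main} and \ref{thm-gap} are proved in section \ref{sec-van}. In section \ref{sec-app} we deduce theorem \ref{thm-top} and some further consequences.

\section{Divergence inequalities for maps with finite energy}\label{sec-div}

Let $M$ be as in theorem \ref{thm-main}. We identify vectors with $1$-forms, and symmetric $2$-tensors with endomorphisms. Let $r$ be the distance from a fixed point. Let $\chi_R$ be a cutoff function which equals $1$ for $r\le R$, vanishes for $r\ge2R$, and satisfies $0\le\chi_R\le1$ and $|\nabla\chi_R|\le2/R$.

Since $\lambda_g>0$, $M$ is noncompact, and so there is a positive function $\phi$ with $\Delta\phi=-\lambda_g\phi$ \cite{FS}. Put
$$\epsilon=\frac{\lambda_g}{n-1}-1\ge0,\quad \rho=-\frac{\log\phi}{n-1},\quad \xi=\nabla\rho,\quad z=|\xi|^2,\quad P=1-z,$$
and define a symmetric tensor $T$ by
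\begin{equation}\label{eq-T}
\nabla\xi=T+zg-\xi\otimes\xi .
\end{equation}
Then
\begin{equation}\label{eq-xi}
\dv\xi=1+\epsilon+(n-1)z,\qquad \tr T=P+\epsilon,\qquad \nabla z=2T\xi .
\end{equation}
If $n=2$, Cheng's bound $\lambda_g\le n^2/4$ gives $\epsilon=0$. The inequality $P\ge0$ in the next lemma is a gradient estimate of the type in \cite{LW2}, and we include its proof.

\begin{lem}\label{lem-P}
We have
\begin{equation}\label{eq-Txi}
\dv(T\xi)\ge|T|^2+2(n-2)T(\xi,\xi)-(n-2)zP+2\epsilon z .
\end{equation}
Either $P>0$ everywhere, or $P\equiv0$, $T\equiv0$ and $\epsilon=0$. If $n=2$ and $P>0$, then $P\ge c_0e^{-3r}$ for some $c_0>0$.
\end{lem}

\begin{proof}
The Bochner formula for $\rho$ reads
$$\dv(T\xi)=\tfrac12\Delta z=|\nabla\xi|^2+2(n-1)T(\xi,\xi)+\Ric(\xi,\xi),$$
and $|\nabla\xi|^2=|T|^2+2z(P+\epsilon)-2T(\xi,\xi)+nz^2$. This gives (\ref{eq-Txi}).

Yau's gradient estimate \cite{Y}, applied to the positive harmonic function $e^{\sqrt{\lambda_g}\,t}\phi$ on $\R\times M$, shows that $\bar z=\sup z$ is finite. By the Omori--Yau maximum principle \cite{Y}, there is a sequence along which $z\to\bar z$, $\nabla z\to0$ and $\limsup\Delta z\le0$. If $\bar z>1$, then (\ref{eq-Txi}) and $|T|^2\ge(\tr T)^2/(n+1)$ give
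$$0\ge\frac{(1-\bar z+\epsilon)^2}{n+1}+2\epsilon\bar z,$$
which is impossible. Hence $P\ge0$. Since
$$\tfrac12\Delta P\le(n-2)\la\xi,\nabla P\ra+(n-2)zP,$$
the strong maximum principle gives $P>0$ or $P\equiv0$. In the latter case (\ref{eq-Txi}) forces $T=0$ and $\epsilon=0$.

If $n=2$, then $P$ is superharmonic. On $\{r>1\}$ we have $\Delta r\le2\coth r<3$ weakly, so $e^{-3r}$ is weakly subharmonic there. It tends to $0$ at infinity, and the maximum principle gives the last claim with $c_0=\min_{r\le1}P$.
\end{proof}

When $P>0$ we put $\eta=T\xi/P$. By (\ref{eq-xi}) and (\ref{eq-Txi}),
\begin{equation}\label{eq-eta}
\dv\eta\ge\frac{|T|^2}{P}+2|\eta|^2+2(n-2)\la\eta,\xi\ra-(n-2)z .
\end{equation}

We treat forms and maps together. Let $\omega$ be either a smooth real $1$-form, or the differential of a smooth map $f$ to a nonpositively curved manifold $N$. Thus $\omega$ has values in $E=M\times\R$ or in $E=f^*TN$. In an orthonormal frame of $M$ write
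$$H_{ij}=\nabla_i\omega_j,\quad \theta=\tr H,\quad m=\omega(\xi),\quad |d\omega|^2=\sum_{i<j}|H_{ij}-H_{ji}|^2 .$$
For a map, $d\omega=0$ and $\theta=\tau(f)$. We call $\omega$ harmonic if $d\omega=0$ and $\theta=0$. For $L^2$ forms on a complete manifold this agrees with the usual definition.

An orthonormal basis of a fibre of $E$ splits $\omega,H,\theta,m$ into real components $\omega^\alpha,H^\alpha,\theta^\alpha,m^\alpha$. \emph{Every expression quadratic in these quantities is summed over $\alpha$.} For instance, $m\omega$ and $\nabla_\omega\omega$ are the vector fields with components $\sum m^\alpha\omega^\alpha_i$ and $\sum\omega^\alpha_jH^\alpha_{ji}$.

The curvature of $E$ enters through the tensor
$$\K(X,Y)=\sum_i\la R^E(e_i,X)\omega(e_i),\omega(Y)\ra .$$
It vanishes for real forms. For maps it is symmetric and nonnegative, because $N$ is nonpositively curved. The Ricci identity and (\ref{eq-T}) give
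\begin{align}
\dv(\nabla_\omega\omega-\theta\omega)&\ge\sum_{i,j}H_{ij}H_{ji}-\theta^2-n|\omega|^2+\tr\K,\label{eq-boch}\\
\dv(m\omega)&=\la\nabla_\omega\omega,\xi\ra+T(\omega,\omega)+z|\omega|^2-m^2+m\theta.\label{eq-m}
\end{align}

\begin{lem}\label{lem-int}
Suppose that $P>0$ and that $\omega,d\omega,\theta\in L^2$. Then $|H|$, $|\omega||T|$ and $|\omega||\eta|$ belong to $L^2$.
\end{lem}

\begin{proof}
Note that $\sum H_{ij}H_{ji}=|H|^2-|d\omega|^2$. With $\chi=\chi_R$, (\ref{eq-boch}) gives
$$\int\chi^2|H|^2\le\int(|d\omega|^2+\theta^2+n|\omega|^2)+2\int\chi|\nabla\chi||\omega|(|H|+|\theta|).$$
Absorbing the term with $|H|$ and letting $R\to\infty$, we get $H\in L^2$. Next, (\ref{eq-eta}) implies $\dv\eta\ge|T|^2+|\eta|^2-n^2$. Hence
$$\int\chi^2|\omega|^2(|T|^2+|\eta|^2)\le n^2\int|\omega|^2+2\int\chi|\omega||\eta|\,(|H|+|\nabla\chi||\omega|),$$
and we conclude in the same way.
\end{proof}

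After the curvature terms are discarded, each divergence below is bounded from below by a sum over $\alpha$ of one and the same quadratic form in $(\omega^\alpha,H^\alpha)$. By homogeneity and continuity, it suffices to estimate this form for a single component which, at the given point, is a unit vector $\nu$. For such a component we write
$$\xi=x\nu+y,\quad y\perp\nu,\qquad \hat T=T-P\,\nu\otimes\nu,$$
$$H_0=x\big(g-(n+1)\nu\otimes\nu\big)-y\otimes\nu-\nu\otimes y .$$
We say that $\omega$ is \emph{extremal} at a point if, in every orthonormal basis of the fibre, each nonzero component $\omega^\alpha=|\omega^\alpha|\nu$ satisfies
\begin{equation}\label{eq-ext}
\hat T=0,\qquad H^\alpha=|\omega^\alpha|H_0,\qquad xy=0 .
\end{equation}

\begin{lem}\label{lem-high}
Suppose that $n\ge3$ and $P>0$. Put $\kappa=\frac{n^2+n-8}{(n+1)(n+3)}\in(0,1)$ and
$$Z=\nabla_\omega\omega-\theta\omega+|\omega|^2\big((n+1)\xi+\eta\big)-2m\omega .$$
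Then
\begin{equation}\label{eq-high}
\dv Z\ge(n+1)\epsilon|\omega|^2-\frac{n+1}{n+2}\,\theta^2-\frac1\kappa|d\omega|^2 .
\end{equation}
If $\omega$ is harmonic, it is extremal wherever equality holds.
\end{lem}

\begin{proof}
Consider a unit component and take $e_0=\nu$. Let $h=H_{00}$, and define $\beta,D\perp\nu$ by $\beta_i=H_{i0}$ and $D_i=H_{0i}-H_{i0}$ for $i\ge1$. Let $S$ be the trace-free symmetric part of $(H_{ij})_{i,j\ge1}$. Then
$$\tfrac12\nabla|\omega|^2=h\nu+\beta,\qquad\nabla_\omega\omega=h\nu+\beta+D,$$
$$\sum H_{ij}H_{ji}=h^2+\frac{(\theta-h)^2}n+|S|^2+2\la\beta,\beta+D\ra-\frac12(|d\omega|^2-|D|^2).$$
We compute $\dv Z$ from (\ref{eq-xi}), (\ref{eq-eta}), (\ref{eq-boch}) and (\ref{eq-m}). The terms containing $T$ and $\eta$ are, respectively,
$$\frac{|T|^2}P-2T(\nu,\nu)=\frac{|\hat T|^2}P-P$$
and
$$2|\eta|^2+2\la\eta,h\nu+\beta+(n-2)\xi\ra\ge-\tfrac12|h\nu+\beta+(n-2)\xi|^2 .$$
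Using $z=x^2+|y|^2$, we obtain
$$\dv Z\ge(n+1)\epsilon+|S|^2+\frac{|\hat T|^2}P-\frac12(|d\omega|^2-|D|^2)+I_1+I_2,$$
where
\begin{align*}
I_1&=h^2+\frac{(\theta-h)^2}n-\theta^2-2x\theta+2nhx\\
&\qquad+(n^2-n+2)x^2-\frac12\big(h+(n-2)x\big)^2\\
&=\frac{n+2}{2n}\Big(h+nx-\frac{2\theta}{n+2}\Big)^2-\frac{n+1}{n+2}\,\theta^2,\\
I_2&=2|\beta|^2+2n\la\beta,y\ra+(n^2-n)|y|^2\\
&\qquad-\frac12|\beta+(n-2)y|^2+2\la D,\beta-y\ra\\
&=\frac{(n+1)(n+3)}2\Big|y+\frac{(n+5)(\beta-y)}{(n+1)(n+3)}\Big|^2
+\kappa\Big|\beta-y+\frac D\kappa\Big|^2-\frac{|D|^2}\kappa .
\end{align*}
Since $|D|\le|d\omega|$ and $1/\kappa>1/2$, this proves (\ref{eq-high}). If $\omega$ is harmonic, equality forces $S=0$, $\hat T=0$, $h=-nx$ and $\beta=y=0$, which gives (\ref{eq-ext}).
\end{proof}

For $n=2$ the number $\kappa$ is negative, and we need coefficients depending on $z\in[0,1)$. With a prime denoting $d/dz$, put
$$A=\frac1z\log\frac1P=\sum_{j\ge0}\frac{z^j}{j+1},\qquad a=\sum_{j\ge0}\frac{z^j}{j+2},$$
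$$B=A',\qquad b=PB,\qquad\sigma=Pa',\qquad c=a-\sigma .$$
The first two of the following identities are read off from the series, and they imply the others:
\begin{equation}\label{eq-id}
\begin{gathered}
A=1+za,\qquad a+B=1/P,\qquad P^2B'=1-P\sigma,\\
z\sigma=2b-1,\qquad zc=A-2b,\qquad PA=1-zb.
\end{gathered}
\end{equation}

\begin{lem}\label{lem-coef}
On $[0,1)$ the functions
\begin{gather*}
K_0=a-\frac{zc^2}A-P\sigma^2,\qquad K_1=(1-P\sigma)^2-P\sigma^2,\\
K_2=2(1-P\sigma)-\frac{4b^2}A
\end{gather*}
are positive, and
$$K_0K_1>z\sigma^2(1-P\sigma)^2,\qquad K_0K_2>\frac{4zb^2c^2}{A^2}.$$
\end{lem}

\begin{proof}
We have
$$\sigma=\sum_{j\ge0}\frac{2z^j}{(j+2)(j+3)},\qquad a+c=\sum_{j\ge0}\frac{2z^j}{j+3}.$$
Hence $0<\sigma<1$ and $\frac12\le b<1$. Comparing coefficients gives
$$c>0,\qquad 2a\ge A,\qquad3(a+c)\ge2A,\qquad1-\sigma=P(a+c)\ge2P\sigma .$$
By the last inequality, $P\sigma^2\le\sigma(1-\sigma)/2\le1/8$ and $(1-P\sigma)^2\ge(1+\sigma)^2/4\ge\sigma$. So $P\sigma^2\le(1-\sigma)(1-P\sigma)^2$, that is,
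$$K_1\ge\sigma(1-P\sigma)^2>0.$$
By (\ref{eq-id}),
$$K_2=2Pc+\frac{2b(A-2b)}A=\frac{2c}A,\qquad K_0=\frac{a+z\sigma(a+c)}A-P\sigma^2 .$$
Thus $K_0\ge\frac38+\frac23z\sigma>z\sigma$, which gives the first inequality. Also
$$K_0\ge\frac{2ba}A-P\sigma^2=\frac{2bc}A+\frac{\sigma(2b-PA\sigma)}A>\frac{2bc}A,$$
because $PA\sigma<1\le2b$. As $zb<1$, this gives the second.
\end{proof}

\begin{lem}\label{lem-low}
Suppose that $n=2$, $P>0$ and $\omega$ is harmonic. Put $\Omega=H\xi-T\omega+m\xi+\omega$ and $Z=AX_1+BX_2+aX_3$, where
\begin{align*}
X_1&=H\omega+2|\omega|^2\xi,\\
X_2&=|\omega|^2(T\xi-P\xi)+2P(|\omega|^2\xi-m\omega),\\
X_3&=P(|\omega|^2\xi-m\omega)-m\Omega .
\end{align*}
Then $\dv Z\ge0$, and $\omega$ is extremal wherever $\dv Z=0$.
\end{lem}

\begin{proof}
By (\ref{eq-T}) and (\ref{eq-xi}), $\Omega_j=\sum_i\nabla_i(\xi_i\omega_j-\xi_j\omega_i)$. Thus $\Omega$ is the divergence of an $E$-valued $2$-form, and the Ricci identity gives $\dv\Omega=\sum_jR^E(e_j,\xi)\omega_j$. Therefore
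$$\dv(m\Omega)=\la\nabla m,\Omega\ra+\K(\xi,\xi).$$
The total contribution of $\K$ to $\dv Z$ is
$$A\tr\K-a\K(\xi,\xi)\ge(A-za)\tr\K\ge0.$$
We omit it from now on and consider a unit component $\nu$.

Put
$$\hat H=H-H_0,\qquad J=\hat H\xi,\qquad U=\hat T\nu-xy,\qquad\Gamma=\hat T\xi .$$
At the given point,
\begin{gather*}
H\nu=\hat H\nu-2x\nu-y,\qquad H\xi=J-(x^2+z)\nu,\\
|H|^2=|\hat H|^2-6x\hat H(\nu,\nu)-4\hat H(\nu,y)+6x^2+2|y|^2,\\
\nabla z=2(Px\nu+\Gamma),\qquad\nabla m=J+U+(P-2x^2)\nu,\qquad\Omega=J-U,\\
X_1=\hat H\nu+y,\qquad X_2=\Gamma+Py,\qquad X_3=Py-x(J-U).
\end{gather*}
From (\ref{eq-xi}), (\ref{eq-Txi}) and (\ref{eq-m}) we get
\begin{align*}
\dv(|\omega|^2\xi-m\omega)&=\la J-U,\nu\ra,\\
\dv(T\xi-P\xi)&\ge|\hat T|^2+2P\hat T(\nu,\nu)+2\la\Gamma,\xi\ra-2P|y|^2 .
\end{align*}
Together with (\ref{eq-boch}), these give
\begin{align*}
\dv X_1&\ge|\hat H|^2-2x\hat H(\nu,\nu),\\
\dv X_2&\ge|\hat T|^2+2\la\Gamma,\hat H\nu\ra+2Px\hat H(\nu,\nu)-2x\la\Gamma,\nu\ra-4\la\Gamma,y\ra,\\
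\dv X_3&=|U|^2-|J|^2+2x^2\la J-U,\nu\ra-2\la\Gamma,y\ra .
\end{align*}
Multiply these by $A$, $B$, $a$, and add $\la\nabla z,BX_1+B'X_2+a'X_3\ra$. By (\ref{eq-id}), the resulting coefficients of
$$\la\Gamma,y\ra,\qquad x\hat H(\nu,\nu),\qquad x\la\Gamma,\nu\ra,\qquad x^2\la J-U,\nu\ra$$
are $0$, $-2zc$, $2c$, $2c$. Writing $G=\Gamma/P$, we find $\dv Z\ge Q$, where
\begin{align*}
Q={}&A|\hat H|^2-a|J|^2+B|\hat T|^2+a|U|^2+2(1-P\sigma)|G|^2\\
&+4b\la G,\hat H\nu\ra-2\sigma x\la G,J-U\ra\\
&+2cx\big(\hat H(\nu,xy-|y|^2\nu)+\hat T(\nu,y)\big).
\end{align*}

To see that $Q\ge0$, let $s=\sqrt z$ and choose an orthonormal basis $e_0,e_1,e_2$ with $\xi=se_0$ and $\nu=ke_0+le_1$. Put $\mu=le_0-ke_1$ and $w=zkl$. Then $k^2+l^2=1$, $\mu\perp\nu$, and
$$x=sk,\qquad y=sl\mu,\qquad xy=w\mu,\qquad x(xy-|y|^2\nu)=-swe_1 .$$
In terms of $p=\hat He_0$, $q=\hat He_1$ and $W=\hat T\nu$, the identities (\ref{eq-id}) give
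\begin{align*}
Q={}&A|\hat He_2|^2+B(|\hat T|^2-|W|^2)\\
&+|p|^2+2k\la p,G\ra\\
&+A|q|^2+2\la q,2blG-csw\nu\ra\\
&+P^{-1}|W|^2+2\sigma\la W,skG-w\mu\ra\\
&+2(1-P\sigma)|G|^2-2\sigma skw\la G,\mu\ra+aw^2 .
\end{align*}
The first line is nonnegative. Completing the squares in $p$, $q$ and $W$, we obtain
\begin{equation}\label{eq-Q}
Q\ge(k^2K_1+l^2K_2)|G|^2+2w\la G,Y\ra+K_0w^2,
\end{equation}
where
$$Y=s\Big(\frac{2bc}A\,l\nu-\sigma(1-P\sigma)\,k\mu\Big).$$
Lemma \ref{lem-coef} gives $|Y|^2<K_0(k^2K_1+l^2K_2)$. So the right side of (\ref{eq-Q}) is positive definite in $(G,w)$, and $Q\ge0$. If $Q=0$, then $G=0$ and $w=0$. The five-line formula for $Q$ then gives $p=q=\hat He_2=0$ and $|\hat T|=|W|=0$. This is (\ref{eq-ext}).
\end{proof}

\section{Vanishing theorem on complete manifolds}\label{sec-van}

We now integrate the inequalities of section \ref{sec-div}. If a smooth vector field $X$ satisfies $|X|/(1+r)\in L^1$, then
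\begin{equation}\label{eq-stokes}
\Big|\int_M\chi_R\dv X\Big|\le\frac2R\int_{R\le r\le2R}|X|\longrightarrow0\qquad(R\to\infty).
\end{equation}
In particular, for such a field $\dv X\ge0$ implies $\dv X\equiv0$.

\medskip
\noindent\textbf{Proof of theorem \ref{thm-main}.}
Let $\omega\not\equiv0$ be the harmonic form, or the differential of the harmonic map. We first exclude the case $P\equiv0$. In that case $T=0$, $z=1$ and $\dv\xi=n$, so (\ref{eq-m}) gives
$$\dv(|\omega|^2\xi-2m\omega)=(n-2)|\omega|^2+2m^2 .$$
By (\ref{eq-stokes}), $n=2$ and $m\equiv0$, and hence $\dv(|\omega|^2\xi)=0$. But then the integrable field $(\arctan\rho)|\omega|^2\xi$ has divergence $|\omega|^2/(1+\rho^2)$, which contradicts (\ref{eq-stokes}). So $P>0$.

If $n\ge3$, the field $Z$ of lemma \ref{lem-high} is integrable by lemma \ref{lem-int}. Hence $\dv Z\equiv0$, $\epsilon=0$, and $\omega$ is extremal everywhere. If $n=2$, then $a\le A$ and $b<1\le A$, so the field $Z$ of lemma \ref{lem-low} satisfies
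$$|Z|\le CA\,|\omega|\big(|H|+|\omega|+|\omega||T|+|\omega||\eta|\big).$$
By lemma \ref{lem-P}, $A\le1+\log(1/P)\le C(1+r)$. So $|Z|/(1+r)\in L^1$ by lemma \ref{lem-int}, and again $\omega$ is extremal everywhere. In both cases $\lambda_g=n-1$.

It remains to identify $M$ and $\omega$. At a point where $\omega\ne0$, choose a basis of the fibre in which no component vanishes; a generic basis will do. By (\ref{eq-ext}), $T$ has rank one and every component is parallel to a unit vector $\nu$ spanning its image. Since $H_0$ is odd in $\nu$, there is a vector $V$ in the fibre with
$$\omega=\nu\otimes V,\qquad\nabla\omega=H_0\otimes V .$$
As $H_0$ is bounded, $\nabla\log|\omega|$ is bounded on $\{\omega\ne0\}$. Hence $\omega$ vanishes nowhere. The vector $\nu$ is thus defined up to sign on all of $M$, and it is a smooth field on a double cover $\hat M$, possibly disconnected. There $\nabla_X\nu$ is the part of $H_0X$ orthogonal to $\nu$, and $\nabla_XV=H_0(X,\nu)V$.

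For $x=\la\xi,\nu\ra$, this and (\ref{eq-T}) give
$$\nabla_\nu x=(P+z-x^2)-|y|^2=P>0 .$$
So $x\ne0$ on a dense set, and $xy=0$ implies $y\equiv0$. Consequently
$$\nabla x=(1-x^2)\nu,\qquad\nabla\nu=x(g-\nu\otimes\nu),\qquad\nabla V=-nx\,\nu\otimes V .$$
Since $x^2=z<1$, we may write $x=\tanh t$. Then
$$\nabla t=\nu,\qquad\nabla^2t=\tanh t\,(g-dt^2),\qquad\nabla(\cosh^n(t)\,V)=0 .$$
The flow of $\nu$ is complete. It identifies each component of $\hat M$ with $\R\times\Sigma$, where $\Sigma=\{t=0\}$ is connected and complete, and $g=dt^2+\cosh^2(t)g_\Sigma$. Moreover $\omega$ is the product of $du$ and a nonzero parallel section. So the lifted form is a constant multiple of $du$, and the lifted map is $\gamma\circ u$ for a nonconstant geodesic $\gamma$.

If $\hat M$ were connected, its deck transformation would send $u$ to $-u$. This is impossible, since neither $du$ nor $\gamma\circ u$ would be invariant. Hence $M=\R\times\Sigma$. The energy is a positive multiple of the volume of $\Sigma$, which is therefore finite. Finally, on vectors tangent to $\Sigma$ we have
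$$\Ric+ng=\Ric_\Sigma+(n-1)g_\Sigma.$$
Thus $M$ is exceptional. \qed

\medskip
\noindent\textbf{Proof of theorem \ref{thm-gap}.}
We may assume $\epsilon>0$, so that $P>0$. Suppose that $\omega,d\omega,\theta\in L^2$. The field $Z$ of lemma \ref{lem-high} is integrable by lemma \ref{lem-int}. So (\ref{eq-high}) and (\ref{eq-stokes}) give
$$\frac{\lambda_g-n+1}{n-1}\int_M|\omega|^2\le\frac1{n+2}\int_M\theta^2+\frac{n+3}{n^2+n-8}\int_M|d\omega|^2 .$$
Taking $\omega=df$ proves the first claim, which is trivial if $\tau(f)\notin L^2$. Taking compactly supported real forms proves the second, since the last coefficient is larger than $1/(n+2)$. \qed

\section{Applications to topology and to Einstein manifolds}\label{sec-app}

We first show that asymptotic constancy, in the $L^2$ sense, is automatic for maps of finite energy. Here the map need not be harmonic, and the curvature of the target is arbitrary.

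\begin{thm}\label{thm-const}
Let $M$ be as in theorem \ref{thm-main} and not exceptional. Let $f$ be a smooth map of finite energy from $M$ to a complete manifold $N$. Then there is a unique point $q\in N$ such that
$$\lambda_g\int_Md_N(f,q)^2\le\int_M|df|^2 .$$
\end{thm}

\begin{proof}
Since $M$ is complete, $\lambda_g\int v^2\le\int|dv|^2$ for all $v\in W^{1,2}(M)$. So the differentials of these functions form a closed subspace of $L^2$. For $q\in N$ put $\psi_q=d_N(f,q)$, and let $dv$ be the projection of $d\psi_q$ on this subspace. Then $\psi_q-v$ is harmonic with finite energy. By theorem \ref{thm-main} it is a constant $c_q$, and thus $\psi_q-c_q\in W^{1,2}(M)$.

As $\lambda_g>0$, $M$ has infinite volume. For fixed $q_0$ the set $\{\psi_{q_0}>c_{q_0}+1\}$ has finite volume, so some compact ball in $N$ has a preimage of infinite volume. By compactness there is a point $q$ all of whose neighbourhoods have preimages of infinite volume. This forces $c_q=0$, and the inequality follows from $|d\psi_q|\le|df|$. Uniqueness holds because the volume is infinite.
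\end{proof}

\noindent\textbf{Proof of theorem \ref{thm-top}.}
We use the following theorem of Schoen and Yau \cite{SY}. If $f$ is a smooth map of finite energy from a complete manifold to a compact nonpositively curved manifold $N$, then there is a harmonic map of finite energy which is homotopic to $f$ on every compact set. By theorem \ref{thm-main}, this harmonic map is constant or factors through an interval. So $f$ is trivial on $\pi_1(M)$. It therefore lifts to the universal cover of $N$, which is contractible. \qed

\medskip
This contains the relative statement of \cite{LeW}. Suppose that $M$ is also conformally compact and is not exceptional. Theorem \ref{thm-const}, applied to functions which are constant on each end, shows that $\partial M$ is connected. Hence $\pi_1(M)\to\pi_1(\overline M/\partial M)$ is onto. Each class in $[(M,\partial M),(N,*)]$ has a representative which is constant near $\partial M$. By theorem \ref{thm-top} it is trivial on $\pi_1(\overline M/\partial M)$, and so the class is trivial because $N$ is aspherical.

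We end with two consequences for Einstein metrics.

\begin{cor}
Let $M^{n+1}$, $n\ge3$, be conformally compact of order $C^{3,\alpha}$ with $\Ric=-ng$, and suppose that its conformal infinity has nonnegative Yamabe invariant. Then every smooth map $f$ of finite energy from $M$ to a nonpositively curved manifold satisfies
$$\int_M|\tau(f)|^2\ge\frac{(n+2)(n-2)^2}{4(n-1)}\int_M|df|^2 .$$
\end{cor}

\begin{proof}
Under these assumptions $\lambda_g=n^2/4$ by Lee's theorem \cite{Lee}. Now apply theorem \ref{thm-gap}.
\end{proof}

\begin{cor}
Let $M$ be a complete hyperbolic $3$-manifold with $\lambda_g=1$, whose fundamental group need not be finitely generated. Then $M$ carries a nonzero $L^2$ harmonic $1$-form if and only if it is $\R\times\Sigma$ with the metric $dt^2+\cosh^2(t)g_\Sigma$, where $\Sigma$ is a complete hyperbolic surface of finite area.
\end{cor}

\begin{proof}
This is theorem \ref{thm-main} with $n=2$, since the slice $t=0$ of an exceptional manifold is totally geodesic.
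\end{proof}

\end{document}
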